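\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Tn}{\mathbb T_n^d}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathbf D}
\newcommand{\ee}{\mathfrak e}
\newcommand{\zz}{\mathfrak z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\title[Infinite energy weak solutions to QNS]{Global weak solutions of infinite energy to the Quantum Navier--Stokes equations, with and without far-field conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
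We construct global weak solutions of the quantum Navier--Stokes equations in $\R^d$, $d\ge2$, for large data of infinite energy which may contain vacuum. For all positive viscosities and capillarities and all $\gamma>1$, it suffices that the datum approach a constant state, or a more general regular flow, however slowly. In an explicit range of the parameters no far-field state is needed: a uniformly local moment of order $r>d+2$ suffices, so that arbitrary bounded data are allowed. The underlying local energy estimate fails for $r<d+2$. The main tool is an energy weight which depends on the local speed of the fluid as well as on the position.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the quantum Navier--Stokes system in $(0,\infty)\times\R^d$, $d\geq2$,
\begin{equation}\label{eq:QNS}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)=2\nu\dive(\rho\D u)+2\kappa^2\rho\nabla\Big(\dfrac{\Delta\sqrt\rho}{\sqrt\rho}\Big).
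\end{cases}
\end{equation}
Here $\D u$ is the symmetric gradient, $\nu,\kappa>0$, and $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. A different constant in the pressure can be scaled out without changing $\nu$ and $\kappa$. A state $U=(\rho,u)$ has the energy density
\begin{equation}\label{eq:e}
e(U)=\frac12\rho|u|^2+2\kappa^2|\nabla\sqrt\rho|^2+F(\rho),\qquad F(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}.
\end{equation}
Antonelli, Hientzsch and Spirito \cite{AHS} proved that, for $d=2,3$, a global weak solution exists whenever $e(U^0)\in L^1(\R^d)$. This hypothesis prescribes a constant state at infinity and a rate of convergence to it. Our aim is to remove both requirements.

System \eqref{eq:QNS} is the Navier--Stokes--Korteweg system with viscosity proportional to $\rho$ and capillarity proportional to $1/\rho$. Its weak theory rests on the entropy of Bresch and Desjardins \cite{BD}. On the torus it was developed in \cite{J,VY,AS,LV}, and more general capillarities are treated in \cite{JP}. In the whole space, besides \cite{AHS}, weak solutions are known for isothermal flows of finite mass \cite{CCH}. For $\kappa=\nu$, with $\gamma<8/3$ if $d=3$, large strong solutions are constructed in \cite{HGL} for a positive constant far field and in \cite{GHL} for far-field vacuum; see \cite{HLZ} for other coefficients. Infinite energy is allowed in \cite{H} under smallness conditions in Besov spaces. For $\kappa=0$ and $d=2$, weak solutions with two different end states are obtained in \cite{CCVW}. We know of no earlier global result for \eqref{eq:QNS} in $\R^d$, $d\ge2$, with general large non-decaying data.

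The corresponding questions have a long history for incompressible fluids. In three dimensions, global weak solutions exist if the datum decays, at any rate \cite{C,LR}, or if its oscillation does \cite{KT}. Weighted classes are treated in \cite{BKT,FL}. These arguments estimate the cubic energy flux by a Sobolev inequality. This tool is lost for \eqref{eq:QNS}, because a rarefied cloud can carry a fixed amount of energy through a vacuum region at arbitrary speed and with almost no dissipation. Proposition \ref{prop:sharp} shows that the effect is real: uniformly local energy bounds do not propagate.

We prove two existence theorems, both by approximation on invading tori as in \cite{AHS}. Theorem \ref{thm:A} holds for all $\nu,\kappa,\gamma$. It needs no rate of convergence at infinity, and it allows non-constant far fields such as planar viscous shocks. Its proof combines Calder\'on's splitting \cite{C}, Lipschitz truncation \cite{AF} and the relative entropy of \cite{BNV,BGL}.

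Theorem \ref{thm:B} treats data whose energy in balls of radius $R$ grows like $R^m$, with no smallness at infinity. For $m=d$ it covers all bounded data. The main new ingredient is a weight which gives full importance to a fluid element as soon as it is fast enough to reach the region under observation. Weights depending on both position and velocity are familiar in kinetic theory \cite{MP}, and nonlinear multipliers for degenerate viscosities go back to \cite{MV}. The condition on $\kappa/\nu$ which makes our multiplier dissipative is of the type found in \cite{CM}.

Section \ref{sec:main} contains the definitions, the results and a parabolic form of the system. Approximate periodic solutions are built in Section \ref{sec:per}. Section \ref{sec:est} provides the uniform estimates and the passage to the limit, and Section \ref{sec:proofs} concludes the proofs.

\section{Definitions and main results}\label{sec:main}

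A \emph{datum} is a pair $U^0=(\rho^0,u^0)$ with $\rho^0\ge0$, $\sqrt{\rho^0}\in H^1_{loc}(\R^d)$ and $e(U^0)\in L^1_{loc}(\R^d)$. On the vacuum set, $u$ and $\nabla\log\rho$ are set equal to zero. We write $B_K=B(0,K)$ and $(\nabla u)_{ij}=\partial_ju_i$, and we take the divergence of a matrix row by row. The following is the local version of the notion of solution in \cite{AHS}.

\begin{definition}\label{def:weak}
A pair $U=(\rho,u)$ with $\rho\geq0$ is a global weak solution with datum $U^0$ if the following hold.
\begin{enumerate}[(i)]
\item For all $T,K>0$ one has $e(U)\in L^\infty(0,T;L^1(B_K))$ and
\[
\nabla^2\sqrt\rho,\quad\nabla\rho^{\gamma/2},\quad|\nabla\rho^{1/4}|^2,\quad\mathbf T\ \in L^2((0,T)\times B_K),
\]
where $\mathbf T$ is a tensor such that $\sqrt\rho\,\mathbf T=\nabla(\rho u)-2\sqrt\rho u\otimes\nabla\sqrt\rho$.
\item For all $\varphi\in C_c^\infty([0,\infty)\times\R^d)$,
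\[
\int\rho^0\varphi(0)+\iint\rho\,\partial_t\varphi+\rho u\cdot\nabla\varphi=0.
\]
\item For all $\varphi\in C_c^\infty([0,\infty)\times\R^d;\R^d)$,
\[
\int\rho^0u^0\cdot\varphi(0)+\iint\rho u\cdot\partial_t\varphi+(\rho u\otimes u+p(\rho)I-\Sigma):\nabla\varphi=0,
\]
where $\Sigma=2\nu\sqrt\rho\,\mathbf T^{sym}+\kappa^2(\nabla^2\rho-4\nabla\sqrt\rho\otimes\nabla\sqrt\rho)$.
\end{enumerate}
\end{definition}

For a smooth pair $U$ with $\rho>0$, the residual $\N(U)=(g,f)$ is defined by
\begin{align*}
\rho g&=\partial_t\rho+\dive(\rho u),\\
\rho f&=\rho D_tu+\nabla p-\dive(2\nu\rho\D u+\kappa^2\rho\nabla^2\log\rho),
\end{align*}
where $D_t=\partial_t+u\cdot\nabla$. Thus \eqref{eq:QNS} reads $\N(U)=0$.

\begin{definition}
A far field is a smooth pair $\bar U=(\bar\rho,\bar u)$ on $[0,\infty)\times\R^d$ such that, for every $T$, the functions $\log\bar\rho$, $\bar u$ and all their derivatives are bounded on $[0,T]\times\R^d$, and $\N(\bar U)\to0$ as $|x|\to\infty$ uniformly on $[0,T]$. The relative energy density is
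\[
e(U|\bar U)=\frac12\rho|u-\bar u|^2+2\kappa^2\bar\rho\,\big|\nabla\sqrt{\rho/\bar\rho}\,\big|^2+\bar\rho^\gamma F(\rho/\bar\rho).
\]
\end{definition}

\begin{theorem}\label{thm:A}
Let $d\ge2$, $\nu,\kappa>0$, $\gamma>1$, and let $\bar U$ be a far field. If the datum satisfies
\begin{equation}\label{eq:hypA}
\int_{\R^d}\big(e(U^0|\bar U(0))-\eta\big)_+\,dx<\infty\qquad\text{for every }\eta>0,
\end{equation}
then there is a global weak solution such that, for all $\eta,T>0$,
\begin{equation}\label{eq:conclA}
\esssup_{0<t<T}\int_{\R^d}\big(e(U|\bar U)-\eta\big)_+\,dx<\infty.
\end{equation}
\end{theorem}

The hypothesis of \cite{AHS} corresponds to $\bar U=(1,0)$ and $\eta=0$. For this far field, \eqref{eq:hypA} also holds for every datum such that $\rho^0\to1$, $\nabla\rho^0\to0$ and $u^0\to0$ at infinity, for instance for planar vortices with non-zero total circulation. Other far fields are the planar travelling waves with a regular, vacuum-free profile, and the stationary pairs equal to $(\rho_\infty(x/|x|),u_\infty(x/|x|))$ for $|x|\geq1$, with arbitrary smooth $\rho_\infty>0$ and $u_\infty$.

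For the second result we introduce, for $r\geq2$,
\[
e_r(U)=e(U)+\rho|u|^r+\rho|\nabla\log\rho|^r+(\rho-2)_+^{1+r(\gamma-1)/2}.
\]
The additional terms are the $r$-th moments of the velocity, of the osmotic velocity and, at high density, of the sound speed.

\begin{theorem}\label{thm:B}
Let $d\ge2$, $0<m\le d$, $r>m+2$, $\gamma>1$ and
\begin{equation}\label{eq:range}
\min\Big\{\frac\kappa\nu,\frac\nu\kappa\Big\}>\frac m{m+2},\qquad(\gamma-1)\max\{d+m-2,\ d+2m-4\}\le2.
\end{equation}
Assume that, for some measurable $S\subset\R^d$ and some $A\geq1$,
\begin{equation}\label{eq:hypB}
\int_Se(U^0)\le A,\qquad\int_{B(y,R)\setminus S}e_r(U^0)\le AR^m\quad\text{for all }y\in\R^d,\ R\ge1.
\end{equation}
Then there is a global weak solution such that, for all $T>0$, $y\in\R^d$ and $R\ge R_T$,
\begin{equation}\label{eq:conclB}
\esssup_{0<t<T}\int_{B(y,R)}e(U)+\int_0^T\!\!\int_{B(y,R)}|\mathbf T|^2+|\nabla\rho^{\gamma/2}|^2\le CAR^m.
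\end{equation}
Here $C$ depends only on $d,\nu,\kappa,\gamma,m,r$, and $R_T$ depends in addition on $T$ and $A$.
\end{theorem}

The set $S$ accommodates an arbitrary perturbation of finite energy. In the plane, any $\nu,\kappa,\gamma$ satisfy \eqref{eq:range} for some $m>0$. In $\R^3$, taking $m$ slightly larger than $1$ covers straight quantum vortex lines, with $\sqrt{\rho^0}$ vanishing linearly on the axis, when $\gamma<2$ and $\frac13<\kappa/\nu<3$. For $m=d$ no far-field condition remains.

\begin{corollary}\label{cor}
Assume either
\[
d=2,\quad1<\gamma\le2,\quad\tfrac12<\tfrac\kappa\nu<2,\qquad\text{or}\qquad d=3,\quad1<\gamma\le\tfrac75,\quad\tfrac35<\tfrac\kappa\nu<\tfrac53.
\]
If $\sup_y\int_{B(y,1)}e_r(U^0)<\infty$ for some $r>d+2$, there is a global weak solution whose energy is uniformly locally bounded on bounded time intervals. This applies to every datum with $\rho^0$, $u^0$ and $\nabla\log\rho^0$ bounded.
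\end{corollary}

The exponent $d+2$ is the threshold for the local energy estimate. To state this, put
\[
s=|\kappa^2-\nu^2|^{1/2}\ \text{ if }\kappa\ne\nu,\qquad s=\frac\nu{d+2}\ \text{ if }\kappa=\nu,
\]
and consider the Bresch--Desjardins type entropy
\[
\mathcal B(U)=\int_{\R^d}\frac12\big|\sqrt\rho u+2\nu\nabla\sqrt\rho\big|^2+2s^2|\nabla\sqrt\rho|^2+\frac{p(\rho)}{\gamma-1}.
\]
For a compactly supported datum, call a weak solution \emph{admissible} if $\int\rho(t)\le\int\rho^0$ and $\mathcal B(U(t))\le\mathcal B(U^0)$ for a.e.\ $t$.

\begin{proposition}\label{prop:sharp}
Let $\nu,\kappa>0$, $1<\gamma\le1+2/d$ and $2\le r<d+2$. There are constants $c,C,K>0$ and, for all large $L$, compactly supported data with $\|e_r(U^0)\|_{L^\infty}\le C$ for which admissible solutions exist and all of them satisfy
\[
\esssup_{0<t<1}\int_{B_K}\rho|u|^2\ge cL^{d+2-r}.
\]
\end{proposition}

This covers all the parameters of Corollary \ref{cor}. We do not know whether \eqref{eq:range} is necessary, and global existence for arbitrary bounded data remains open outside that range. The cases $r=d+2$ and $\kappa=0$ are not treated here.

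\subsection{The parabolic formulation}
We use the effective velocity of \cite{J} and, as in \cite{BGL}, take the density gradient as an unknown:
\[
v=\nabla\log\rho,\qquad w=u+\nu v,\qquad V=(w,sv)\in\R^{2d},\qquad\beta=\kappa^2-\nu^2.
\]
For $G=(G_1,G_2)\in\R^{2d\times d}$ let
\[
\A G=\Big(\nu G_1+\frac\beta sG_2^T,\ \nu G_2-sG_1^T\Big).
\]
If $\N(U)=(g,f)$, the mass equation gives $\rho D_tv=-\dive(\rho\nabla u^T)+\rho\nabla g$. Adding $\nu$ times this identity to the momentum equation, we obtain the case $\eps=0$ of
\begin{equation}\label{eq:V}
\begin{cases}
\partial_t\rho+\dive(\rho u)=\rho g,\\
\rho D_tV-\dive(\rho\A\nabla V)+(\nabla p+\eps|w|^{q-2}w,\ 0)=\rho\mathbf f,
\end{cases}
\end{equation}
where $\mathbf f=(f+\nu\nabla g,s\nabla g)$. The drag term, with $q=d+3$, is our only regularization of the equations. Drag terms were used for a similar purpose in \cite{VY}. We set
\[
\ee=\tfrac12\rho|V|^2+F(\rho),\qquad\mathcal D=\rho|\nabla V|^2+\rho^\gamma|v|^2+\eps|w|^q.
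\]
Then $\ee$ is comparable to $e(U)$, and $\frac12\rho|V-\bar V|^2+\bar\rho^\gamma F(\rho/\bar\rho)$ is comparable to $e(U|\bar U)$.

\begin{lemma}\label{lem:angle}
Let $\theta=\min\{\kappa/\nu,\nu/\kappa\}$ if $\kappa\ne\nu$, and $\theta=(1-(d+2)^{-2})^{1/2}>\frac d{d+2}$ if $\kappa=\nu$. If $k\geq0$ and $\frac k{k+2}<\theta$, there is $c>0$ such that
\[
\A G:HG\ge c|G|^2
\]
for all $G$ and all symmetric $2d\times2d$ matrices $H$ with spectrum in $[1,1+k]$.
\end{lemma}

\begin{proof}
If $\kappa>\nu$, then $\A G:G=\nu|G|^2$ and $|\A G|=\kappa|G|$. If $\kappa\le\nu$, then $|\A G-\nu G|\le s|G|$ with $s<\nu$, whence
\[
2\nu\,\A G:G\ge|\A G|^2+(\nu^2-s^2)|G|^2\ge2\nu\theta|\A G||G|.
\]
In both cases $\A$ is invertible and $\A G:G\ge\theta|\A G||G|$. Since $|HG-(1+\frac k2)G|\le\frac k2|G|$, we get $\A G:HG\ge\big((1+\frac k2)\theta-\frac k2\big)|\A G||G|$.
\end{proof}

\section{Solutions on periodic domains}\label{sec:per}

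\subsection{Periodic initial data}\label{sec:data}
For $n\ge2$ we identify $\Tn=\R^d/4n\mathbb Z^d$ with $[-2n,2n]^d$. Let $\chi_n(x)=\chi(|x|-n)$, where $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[1,\infty)$ and $\chi(t)=(1+e^{1/(1-t)-1/t})^{-1}$ in between. Note that $|\chi'|\le C_\alpha(\chi(1-\chi))^\alpha$ for every $\alpha\in(0,1)$.

Given a far field, define $\bar U_n$ on $\Tn$ by $\log\bar\rho_n=\chi_n\log\bar\rho$ and $\bar u_n=\chi_n\bar u$. Given a datum, put $\psi=\sqrt{\rho^0/\bar\rho(0)}$ and $\psi_n=1+\chi_n(\psi-1)$, and define $\hat U_n$ by
\[
\hat\rho_n=\psi_n^2\,\bar\rho_n(0),\qquad\hat u_n=\bar u_n(0)+\mathbf 1_{B_n}(u^0-\bar u(0)).
\]
Thus $\bar U_n=\bar U$ and $\hat U_n=U^0$ on $B_n$.

\begin{lemma}\label{lem:data}
Almost everywhere in $[-2n,2n]^d$ one has $e(\hat U_n|\bar U_n(0))\le Ce(U^0|\bar U(0))$. If $\bar U=(1,0)$, then also $e_r(\hat U_n)\le Ce_r(U^0)$. The constants do not depend on $n$.
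\end{lemma}

\begin{proof}
As $\psi_n$ lies between $1$ and $\psi$, we have $F(\psi_n^2)\le F(\psi^2)$. Moreover $(\psi-1)^2\le CF(\psi^2)$ and $|\nabla\psi_n|\le\chi_n|\nabla\psi|+|\nabla\chi_n||\psi-1|$. This gives the first bound. For the second, only the moment of $\nabla\log\hat\rho_n$ needs attention. From $\psi_n\ge\chi_n\psi$ and $\psi_n\ge\chi_n(1-\chi_n)(1+\psi)$ we get
\[
\psi_n^{2-r}|\nabla\psi_n|^r\le C\psi^{2-r}|\nabla\psi|^r+C(\psi-1)^2.\qedhere
\]
\end{proof}

With a standard mollifier $j_\delta$, we define smooth data $U^0_n$ without vacuum by
\begin{equation}\label{eq:reg}
\sqrt{\rho_n^0}=\delta+j_\delta*\sqrt{\hat\rho_n},\qquad\sqrt{\rho^0_n}\,u^0_n=j_\delta*(\sqrt{\hat\rho_n}\,\hat u_n).
\end{equation}
As $\delta\to0$ these functions converge in $H^1\cap L^{2\gamma}(\Tn)$ and in $L^2(\Tn)$, respectively. We always take $\delta=\delta_n$ so small that the density, the momentum and the relative energy density change by at most $1/n$ in $L^1(\Tn)$.

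\subsection{Existence of periodic solutions}

\begin{theorem}\label{thm:per}
Let $\eps>0$, let $g,f$ be smooth on $[0,\infty)\times\Tn$, and let the datum be smooth with positive density. Then \eqref{eq:V} has a global solution such that, on every $(0,T)\times\Tn$,
\begin{equation}\label{eq:class}
\rho,\rho^{-1}\in L^\infty,\qquad\partial_t\rho\in L^2,\qquad V\in L^q\cap L^2_tH^1_x\cap C_tL^2_x.
\end{equation}
Let $\Psi(t,x,\rho,V)$ be smooth. Assume that, locally uniformly in $t\geq0$ and $\rho>0$, the functions $\Psi,\Psi_t,\Psi_x,\Psi_\rho$ grow at most quadratically in $V$, the functions $\Psi_V,\Psi_{Vx},\Psi_{V\rho}$ grow at most linearly, and $\Psi_{VV}$ is bounded. Then $\int\rho\Psi$ is absolutely continuous in time and
\begin{equation}\label{eq:chain}
\begin{aligned}
\frac d{dt}\int\rho\Psi={}&\int\rho\big(\Psi_t+u\cdot\Psi_x+g\Psi+\rho\Psi_\rho(g-\dive u)+\mathbf f\cdot\Psi_V\big)\\
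&-\int\rho\A\nabla V:\nabla[\Psi_V]-\int(\nabla p+\eps|w|^{q-2}w)\cdot\Psi_w,
\end{aligned}
\end{equation}
where $\nabla[\,\cdot\,]$ denotes the gradient of the composite function. In particular,
\begin{equation}\label{eq:entropy}
\frac d{dt}\int\ee+c\int\mathcal D\le\int\rho\Big(\mathbf f\cdot V+g\big(\tfrac12|V|^2+F'(\rho)\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
We use a Galerkin scheme for $w$, as in \cite{J}. Let $\mathbb P_N$ be the projection on trigonometric polynomials of degree at most $N$. For $w$ continuous in time with values in its range, the mass equation
\begin{equation}\label{eq:heat}
\partial_t\rho-\nu\Delta\rho=-\dive(\rho w)+\rho g
\end{equation}
has a positive solution, smooth in $x$, and the $v$-component of \eqref{eq:V} then holds identically. We impose the projection of the $w$-component, with initial value $\mathbb P_Nw^0$. The contraction principle gives a local solution.

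Testing with $V$ is allowed. Since $w\cdot\nabla p=u\cdot\nabla p+\nu\rho^\gamma|v|^2$, Lemma \ref{lem:angle} with $k=0$ yields \eqref{eq:entropy}. Its right-hand side is at most $C(1+\int\ee)$. Hence $\sup_t\int\ee+\iint\mathcal D$ is bounded up to any time $T$, independently of $N$. In particular $w$ is bounded in $L^q_{t,x}$.

The function $z=1/\rho$ satisfies
\begin{align*}
\partial_tz-\nu\Delta z&=\dive(zw)-2w\cdot\nabla z-2\nu|\nabla z|^2/z-gz\\
&\le\dive(zw)+\Big(\frac{|w|^2}{2\nu}+|g|\Big)z.
\end{align*}
By Duhamel's formula, both $\mu=\|\rho\|_{L^\infty_x}$ and $\mu=\|z\|_{L^\infty_x}$ obey
\[
\mu(t)\le\mu(t_0)+C\int_{t_0}^t\Big(1+\frac{\|w(\tau)\|_{L^q}}{(t-\tau)^{\frac12+\frac d{2q}}}+\frac{\|w(\tau)\|_{L^q}^2}{(t-\tau)^{\frac dq}}\Big)\mu(\tau)\,d\tau.
\]
Since $q>d+2$, H\"older's inequality shows that $\mu$ at most doubles on intervals of a length independent of $N$. So $\rho$ and $1/\rho$ are bounded, the Galerkin solution is global, and $V$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Maximal regularity for \eqref{eq:heat} bounds $\nabla\rho$ in $L^q$. Then $\partial_t\rho=\rho(g-\dive u-u\cdot v)$ is bounded in $L^2$.

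Along a subsequence, $\rho_N\to\rho$ boundedly a.e.\ and $V_N\rightharpoonup V$. The time derivative of $\mathbb P_N(\rho_Nw_N)$ is bounded in $L^{q'}_tH^{-l}_x$ for large $l$. By the Aubin--Lions lemma, $\mathbb P_N(\rho_Nw_N)\to\rho w$ in $L^2_tH^{-1}_x$. Pairing with $w_N$ gives $\iint\rho_N|w_N|^2\to\iint\rho|w|^2$, so $w_N\to w$ in $L^2$. We can now pass to the limit in every term.

Dividing the second equation of \eqref{eq:V} by $\rho$, we find $\partial_tV\in L^2_tH^{-1}_x+L^{q'}$, which is the dual of $L^2_tH^1_x\cap L^q$. Hence $V\in C_tL^2_x$. Moreover,
\[
\frac d{dt}\int\rho\Psi=\int\rho\Psi_t+(\Psi+\rho\Psi_\rho)\partial_t\rho+\langle\partial_tV,\rho\Psi_V\rangle .
\]
Indeed, this holds when $V$ is replaced by its spatial mollification. As the mollification is removed, $\rho\Psi_V$ converges in $L^2_tH^1_x\cap L^q$ and $\Psi,\Psi_t,\Psi_\rho$ converge in $L^2$, because $V,\nabla\rho\in L^4$. Inserting the equations and integrating by parts gives \eqref{eq:chain}, and \eqref{eq:entropy} is the case $\Psi=\ee/\rho$.
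\end{proof}

\section{Uniform estimates and convergence}\label{sec:est}

In this section $U_n$ is a solution given by Theorem \ref{thm:per}, with datum $U^0_n$ and
\[
\eps=n^{-d},\qquad(g,f)=(1-\chi_{n-1})\N(\bar U_n).
\]
The forcing vanishes on $B_{n-1}$, and everywhere if $\bar U=(1,0)$. Our goal is the bound
\begin{equation}\label{eq:local}
\limsup_{n\to\infty}\Big(\sup_{t\le T}\int_{B_K}e(U_n)+\int_0^T\!\!\int_{B_K}\mathcal D_n\Big)<\infty\qquad\text{for all }T,K.
\end{equation}
We drop the index $n$ when no confusion can arise.

\subsection{Estimates relative to a far field}
Here $T$ is fixed, and constants may depend on $T$ and $\bar U$ but not on $n$. We write $\lambda=\log\rho$.

\begin{lemma}\label{lem:stab}
There are $\eta_*,C>0$ with the following property. If $\lambda_0',u_0',g',f'$ are smooth and periodic, and
\[
\|\lambda_0'\|_{W^{1,\infty}}+\|u_0'\|_{L^\infty}+\|g'\|_{L^\infty_tW_x^{1,\infty}}+\|f'\|_{L^\infty}\le\eta\le\eta_*,
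\]
then $\N(\tilde U)=\N(\bar U_n)+(g',f')$ has a smooth solution on $[0,T]\times\Tn$ with $(\tilde\lambda,\tilde u)(0)=(\bar\lambda_n,\bar u_n)(0)+(\lambda_0',u_0')$, and
\begin{equation}\label{eq:close}
|\tilde\lambda-\bar\lambda_n|+|\tilde V-\bar V_n|+t^{1/2}|\nabla(\tilde V-\bar V_n)|\le C\eta.
\end{equation}
\end{lemma}

\begin{proof}
The differences $\lambda'=\tilde\lambda-\bar\lambda_n$ and $V'=(w',s\nabla\lambda')=\tilde V-\bar V_n$ have to solve
\begin{align*}
\partial_t\lambda'-\nu\Delta\lambda'+\dive w'&=Q_1+g',\\
\partial_tV'-\dive\A\nabla V'&=(Q_2,s\nabla Q_1)+\mathbf f',
\end{align*}
where $Q_1$ and $Q_2$ are the increments, from $\bar U_n$ to $\tilde U$, of
\[
-u\cdot v\qquad\text{and}\qquad-(\nabla w)u+(\nu\nabla w+\beta\nabla v)v-e^{(\gamma-1)\lambda}v.
\]
For given right-hand sides, these linear equations preserve the relation between $V'$ and $\nabla\lambda'$. By Lemma \ref{lem:angle}, the constant coefficient operator $-\dive\A\nabla$ is strongly elliptic. Its semigroup is thus the convolution with $t^{-d/2}\mathcal K(x/\sqrt t)$ for a Schwartz matrix $\mathcal K$.

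Let $\mathbf n(t)$ be the supremum over $x$ of the left-hand side of \eqref{eq:close}, and use the norm $\sup_{t\le T}e^{-Mt}\mathbf n(t)$. On the set $\{\mathbf n\le1\}$, the quantities $(Q_1,\nabla Q_1,Q_2)(t)\in L^\infty$ are Lipschitz with respect to $\mathbf n(t)$, with constant $Ct^{-1/2}$. On this set the Duhamel map therefore has Lipschitz constant at most
\[
C\sup_{t\le T}\int_0^t\big(1+t^{1/2}(t-\tau)^{-1/2}\big)\tau^{-1/2}e^{-M(t-\tau)}d\tau\le CM^{-1/2}\le\frac12,
\]
provided $M$ is large. The image of $0$ has norm at most $C\eta$. If $2C\eta e^{MT}\le1$, there is a fixed point in the ball of radius $2C\eta$. The system is semilinear parabolic with smooth data, so this bounded solution is smooth.
\end{proof}

\begin{lemma}\label{lem:A}
Assume \eqref{eq:hypA}. Then \eqref{eq:local} holds and, for every $\eta>0$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\,\sup_{t\le T}\int_{\Tn}\big(e(U_n|\bar U_n)-\eta\big)_+<\infty.
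\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be small. Constants $C_\eta$ may depend on $\eta$, while constants $C$ do not. If $U_1,U_2$ have bounded $\lambda_1,\lambda_2$ and $|\lambda_1-\lambda_2|+|V_1-V_2|\le C\eta$, then
\begin{equation}\label{eq:triangle}
e(U|U_1)\le C\big(e(U|U_2)+\eta\big).
\end{equation}
This follows from $\rho\le C(1+e(U|U_2))$ and from the fact that the two relative internal energies differ by at most $C\eta(1+\rho)$.

\emph{Step 1: splitting of the datum.} Put $G=e(U^0_n|\bar U_n(0))^{1/2}$ and $\psi=\sqrt{\rho_n^0/\bar\rho_n(0)}$. Then
\[
|\psi-1|+|\nabla\psi|+\psi|u_n^0-\bar u_n(0)|\le CG,
\]
and $\|(G-\eta)_+\|_{L^2}\le C_\eta$ by \eqref{eq:hypA} and Lemma \ref{lem:data}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $E=\{\mathcal MG>2\eta\}$. As $E\subset\{\mathcal M((G-\eta)_+)>\eta\}$, we have $|E|+\int_EG^2\le C_\eta$.

Outside $E$ we have $G\le2\eta$, and $\psi$ is $C\eta$-Lipschitz there, by the classical inequality
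\[
|\psi(x)-\psi(y)|\le C|x-y|\big(\mathcal M|\nabla\psi|(x)+\mathcal M|\nabla\psi|(y)\big).
\]
Extend $\psi|_{E^c}$ to a function $\tilde\psi$ with $\|\tilde\psi-1\|_{W^{1,\infty}}\le C\eta$. Set $\tilde\rho^0=\tilde\psi^2\bar\rho_n(0)$, and let $\tilde u^0=u^0_n$ on $E^c$ and $\tilde u^0=\bar u_n(0)$ on $E$. Then $(\log\tilde\rho^0,\tilde u^0)$ differs from $(\bar\lambda_n,\bar u_n)(0)$ by at most $C\eta$ in $W^{1,\infty}\times L^\infty$. Furthermore, $e(U^0_n|\tilde U^0)$ vanishes a.e.\ outside $E$, so \eqref{eq:triangle} gives
\begin{equation}\label{eq:split}
\int_{\Tn}e(U_n^0|\tilde U^0)\le C_\eta.
\end{equation}
Mollifying the difference at a sufficiently small scale preserves both bounds, so we may assume that $\tilde U^0$ is smooth.

\emph{Step 2: the regular flow.} By interpolation, $\nabla\N(\bar U)$ also tends to zero at infinity. Choose an integer $l$ with $|\N(\bar U)|+|\nabla\N(\bar U)|\le\eta$ for $|x|\ge l$ and $t\le T$. For $n\ge l+2$, apply Lemma \ref{lem:stab} with $(g',f')=-(\chi_{n-1}-\chi_l)\N(\bar U)$. It gives a smooth $\tilde U$ with datum $\tilde U^0$ which satisfies \eqref{eq:close} and
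\[
(\tilde g,\tilde f):=\N(\tilde U)=(g,f)+\chi_l\N(\bar U).
\]
In particular $|\tilde\lambda|+|\tilde V|\le C$ and $|\nabla\tilde V|\le Ct^{-1/2}$.

\emph{Step 3: relative entropy.} Write $h=F'(\rho)$, $\tilde h=F'(\tilde\rho)$, $Y=V-\tilde V$ and $\Pi=\tilde\rho^\gamma F(\rho/\tilde\rho)$. The equation for $\tilde V$ can be written as
\begin{equation}\label{eq:tilde}
\rho D_t\tilde V-\dive(\rho\A\nabla\tilde V)=\rho\big(W+\tilde{\mathbf f}-(\nabla\tilde h,0)\big),
\end{equation}
where $D_t$ refers to $u$, and $W=(\nabla\tilde V)(u-\tilde u)-(\A\nabla\tilde V)(v-\tilde v)$ satisfies $|W|\le Ct^{-1/2}|Y|$. From \eqref{eq:chain} and \eqref{eq:tilde},
\begin{align*}
\frac d{dt}\int\frac\rho2|Y|^2={}&\int\frac g2\rho|Y|^2-\rho\A\nabla Y:\nabla Y+\rho Y\cdot(\mathbf f-\tilde{\mathbf f}-W)\\
&-\int(w-\tilde w)\cdot\big(\rho\nabla(h-\tilde h)+\eps|w|^{q-2}w\big).
\end{align*}
The two mass equations give
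\begin{align*}
\frac d{dt}\int\Pi={}&\int\rho(u-\tilde u)\cdot\nabla(h-\tilde h)+\big(\gamma g-(\gamma-1)\dive\tilde u\big)\Pi\\
&+\int(g-\tilde g)\tilde\rho^{\gamma-1}(\rho-\tilde\rho).
\end{align*}
In the sum, the terms containing $\nabla(h-\tilde h)$ combine into $-\nu$ times the integral of
\[
\rho(v-\tilde v)\cdot\nabla(h-\tilde h)=\rho^\gamma|v-\tilde v|^2+(\gamma-1)(\nabla\Pi-\gamma\Pi\tilde v)\cdot\tilde v.
\]
We integrate the term with $\nabla\Pi$ by parts. The differences $\mathbf f-\tilde{\mathbf f}$ and $g-\tilde g$ are bounded and supported in $\overline{B_{l+1}}$. The drag term contributes at most $\frac\eps q\int(|\tilde w|^q-|w|^q)$, and $\eps|\Tn|\le C$. Therefore $\mathcal E=\int\frac12\rho|Y|^2+\Pi$ satisfies
\[
\mathcal E'+c\int\rho|\nabla Y|^2+\rho^\gamma|v-\tilde v|^2+\eps|w|^q\le C_\eta t^{-1/2}(1+\mathcal E).
\]
By \eqref{eq:split} and Gronwall's lemma, $\mathcal E$ and the time integral of the dissipation on the left are at most $C_\eta$. By \eqref{eq:triangle}, $(e(U_n|\bar U_n)-C\eta)_+\le Ce(U_n|\tilde U)$. Since $\eta$ is arbitrarily small, \eqref{eq:tail} follows.

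\emph{Step 4: local dissipation.} To obtain \eqref{eq:local}, it only remains to bound $\rho|\nabla\tilde V|^2$ locally. Multiplying \eqref{eq:tilde} by $\chi_K\tilde V$, we find
\begin{align*}
\frac d{dt}\int\chi_K\frac\rho2|\tilde V|^2+c\int\chi_K\rho|\nabla\tilde V|^2&\le Ct^{-1/2}\int_{B_{K+1}}\rho(1+|V|)\\
&\le C_{\eta,K}\,t^{-1/2},
\end{align*}
which is integrable in time.
\end{proof}

\subsection{Estimates with a speed-dependent weight}
We now assume the hypotheses of Theorem \ref{thm:B} and take $\bar U=(1,0)$, so that $g=0$ and $f=0$. Constants depend only on $d,\nu,\kappa,\gamma,m,r$ unless otherwise indicated. By \eqref{eq:range} we can fix $k$ with
\[
m<k\le r-2,\qquad\frac k{k+2}<\theta.
\]
The squared local speed, which includes the speed of sound, is
\[
\xi=|V|^2+\frac{2\rho^{\gamma-1}}{\gamma(\gamma-1)},\qquad\text{so that}\qquad\ee=\frac12\rho\xi+\frac1\gamma-\frac\rho{\gamma-1}.
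\]
Let $\xi_0=2(k+2)/(\gamma-1)$, and consider parameters $R\ge\Lambda\ge(4\xi_0+2)^{1/2}$. One should think of $R$ as a speed, of $1/\Lambda$ as a time step and of $R/\Lambda$ as a length.

Fix a smooth convex function $\vartheta$ equal to $\max\{1,z\}$ for $z\notin(\frac12,\frac32)$. Then $0\le z\vartheta'(z)\le\vartheta(z)$ for $z\geq0$. Define $N(\xi)>0$ by $N^2=R^2\vartheta(\xi/R^2)$, so that $\max\{R^2,\xi\}\le N^2\le2\max\{R^2,\xi\}$. For $y\in\Tn$ let
\[
\mathsf d_y(x)^2=\sum_{i=1}^d\Big(\frac{4n}\pi\sin\frac{\pi(x_i-y_i)}{4n}\Big)^2.
\]
The function $\mathsf d_y\geq0$ is $1$-Lipschitz and comparable to the distance from $y$. The weights are
\begin{gather*}
\omega(x,\xi)=\Big(1+\frac{\Lambda^2\mathsf d_y(x)^2}{N(\xi)^2}\Big)^{-k/2},\\
\phi(x)=\omega(x,0),\qquad\Phi(x,\xi)=\frac12\int_0^\xi\omega(x,\xi')\,d\xi'.
\end{gather*}
Differentiation gives
\begin{equation}\label{eq:w1}
0\le2\xi\omega_\xi\le k\omega\mathbf 1_{\{\xi\ge R^2/2\}},\qquad|\nabla_x\omega|\le\frac{k\Lambda}{2N}\omega.
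\end{equation}
For $\xi'\le\xi$ we have $(\xi'/\xi)^{k/2}\omega(x,\xi)\le\omega(x,\xi')\le\omega(x,\xi)$ and $N(\xi')\ge(\xi'/\xi)^{1/2}N(\xi)$. Hence
\begin{equation}\label{eq:w2}
\frac{\omega\xi}{k+2}\le\Phi\le\frac{\omega\xi}2,\qquad|\nabla_x\Phi|\le\frac{C\Lambda}N\omega\xi.
\end{equation}
Along the solution we set
\begin{gather*}
\zz=\rho\Phi+\phi\Big(\frac1\gamma-\frac\rho{\gamma-1}\Big),\qquad Z_y=\int\zz,\qquad Z_*=\sup_yZ_y,\\
D_y=\int\omega\mathcal D,\qquad P_y=\int_{\{\xi\ge R^2/2\}}\omega\rho^{2\gamma-1}.
\end{gather*}
By \eqref{eq:w1}, \eqref{eq:w2} and the choice of $\xi_0$,
\begin{equation}\label{eq:z}
\zz\ge\phi\ee,\ \text{ with equality if }\xi\le R^2/2;\qquad\zz\ge c\,\omega\rho\xi\ \text{ if }\xi\ge\xi_0.
\end{equation}
In particular $\zz\ge c\,\omega\rho|V|^2$ everywhere.

\begin{lemma}\label{lem:init}
If $\delta_n$ in \eqref{eq:reg} is small enough, then $Z_*(0)\le C_0A(R/\Lambda)^m$ for all $R,\Lambda$ as above.
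\end{lemma}

\begin{proof}
Where $\xi\ge R^2/2$ we have $\rho\xi\le4\ee$ and $\omega\le\min\{1,\phi\,\xi^{k/2}\}$. Together with \eqref{eq:z} and $k+2\le r$, this gives $\zz\le C\min\{e,\phi\,e_r\}$ everywhere. For the datum $\hat U_n$ we use the first bound on $S$ and the second outside $S$. We then apply Lemma \ref{lem:data} and \eqref{eq:hypB} on the balls of radius $2^jR/\Lambda$ centred at $y$, and obtain
\[
Z_y\le CA+CA(R/\Lambda)^m\sum_{j\geq0}2^{(m-k)j}.
\]
As $\delta\to0$ in \eqref{eq:reg}, $\rho$ and $\rho\xi$ converge in $L^1$, and $\xi$ converges in measure on $\{\hat\rho_n>0\}$. The function $\Phi/\xi$ is bounded and Lipschitz in $\xi$, uniformly in $x,y,R,\Lambda$. So $Z_y$ converges uniformly with respect to $y,R,\Lambda$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:diff}
For all $y$ and a.e.\ $t$,
\begin{equation}\label{eq:diff}
Z_y'+c_0D_y\le\frac{C\Lambda}RZ_y+C\Lambda\int_{\{\xi\ge\xi_0\}}\omega\rho\xi\min\Big\{1,\frac{\sqrt\xi}R\Big\}+CP_y.
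\end{equation}
In particular, $Z_y'+c_0D_y\le C\Lambda Z_y+CP_y$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:chain} to $\Psi=\Phi(x,\xi)$, for which $\Psi_V=\omega V$ and $\rho^2\Psi_\rho=\omega p$. Using the mass equation and $p\dive u+w\cdot\nabla p=\dive(pu)+\nu\rho^\gamma|v|^2$, we obtain
\begin{align*}
Z_y'+\int\omega(\nu\rho^\gamma|v|^2+\eps|w|^q)={}&\int\rho u\cdot\Big(\nabla_x\Phi-\frac{\nabla\phi}{\gamma-1}\Big)+pu\cdot\nabla[\omega]\\
&-\int\rho\A\nabla V:\nabla[\omega V].
\end{align*}
Here
\begin{align*}
\nabla[\omega]&=\nabla_x\omega+2\omega_\xi\big((\nabla V)^TV+\rho^{\gamma-1}v/\gamma\big),\\
\nabla[\omega V]&=\omega H\nabla V+V\otimes\big(\nabla_x\omega+2\omega_\xi\rho^{\gamma-1}v/\gamma\big),
\end{align*}
with $H=I+2\omega^{-1}\omega_\xi V\otimes V$. By \eqref{eq:w1} the spectrum of $H$ lies in $[1,1+k]$. Lemma \ref{lem:angle} thus provides the dissipation $c\int\omega\rho|\nabla V|^2$.

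By \eqref{eq:w1} and $|u|+|v|+|V|\le C\sqrt\xi$, all other terms containing $\omega_\xi$ are bounded by
\[
C\omega\big(\rho^\gamma|\nabla V|+\rho^{2\gamma-1}\big)\mathbf 1_{\{\xi\ge R^2/2\}}.
\]
After Young's inequality they contribute $CP_y$ and a small part of the dissipation. In the same way, $\rho|\nabla V||V||\nabla_x\omega|$ contributes $C(\Lambda/R)^2Z_y\le C(\Lambda/R)Z_y$.

It remains to estimate the flux
\[
u\cdot\Big(\rho\nabla_x\Phi+p\nabla_x\omega-\frac{\rho\nabla\phi}{\gamma-1}\Big).
\]
Where $\xi<\xi_0$, it equals $u\cdot\nabla\phi\,\big(\frac12\rho|V|^2+\rho F'(\rho)\big)$. There $\rho$ and $V$ are bounded and $\rho F'(\rho)^2\le CF(\rho)$, so the flux is at most $C(\Lambda/R)\zz$. Where $\xi\ge\xi_0$, we use $p\le C\rho\xi$, \eqref{eq:w1} and \eqref{eq:w2} to bound it by
\[
C\Lambda\,\omega\rho\xi\,\frac{\sqrt\xi}N+\frac{C\Lambda}R\zz.
\]
Since $\sqrt\xi/N\le\min\{1,\sqrt\xi/R\}$, this proves \eqref{eq:diff}. The last assertion follows from \eqref{eq:z}.
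\end{proof}

The cubic flux has thus been absorbed at the price of the pressure term $P_y$, which involves only the fast part of the fluid.

\begin{lemma}\label{lem:P}
Let $b=\min\big\{1,\frac{2d(\gamma-1)}{2+d(\gamma-1)}\big\}$. Then $P_y\le C(R^{-m}Z_*)^{2b/d}(Z_y+D_y)$.
\end{lemma}

\begin{proof}
Put $a=1-\frac{d-2}db$, so that $a=\frac{2b}d+(1-b)$. For $\varrho\ge0$ on $\Tn$ we have, uniformly in $n$,
\begin{equation}\label{eq:GN}
\int\varrho^{a+\gamma b}\le C\Big(\int\varrho\Big)^a\|\varrho^{\gamma/2}\|_{H^1}^{2b}.
\end{equation}
This follows from H\"older's inequality and from $H^1\subset L^{2d/(d-2)}$ if $d\ge3$. If $d=2$, one uses instead the embedding $W^{1,1}\subset L^2$ for $\varrho^{(1+\gamma)/2}$.

Let $\ell=\big(2-\frac4{d(\gamma-1)}\big)_+$. Then
\begin{equation}\label{eq:exp}
2\gamma-1=a+\gamma b+\frac{\gamma-1}2\ell,\qquad\ell-2a\le-\frac{2mb}d.
\end{equation}
Indeed, if $\gamma\le1+2/d$, then $\ell=0$ and the inequality is equivalent to $(\gamma-1)(d+2m-4)\le2$. Otherwise $b=1$, $a=2/d$, and it is equivalent to $(\gamma-1)(d+m-2)\le2$. Both hold by \eqref{eq:range}.

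Fix $M=2^jR$ with $j\ge0$. Let $z$ run through a maximal $M/\Lambda$-separated subset of $\Tn$, and set
\begin{align*}
E_z&=B(z,M/\Lambda)\cap\{M^2/2\le\xi<2M^2\},\\
E_z'&=B(z,2M/\Lambda)\cap\{\xi\ge M^2/4\},\\
\sigma_z&=(1+\Lambda\mathsf d_y(z)/M)^{-k},\qquad J_z=\int_{E_z'}\rho\xi+\mathcal D.
\end{align*}
We have $\omega\le C\sigma_z$ on $E_z$ and $\omega\ge c\sigma_z$ on $E_z'$. The sets $E_z'$ have bounded overlap and lie in $\{\xi\geq\xi_0\}$. Using \eqref{eq:z}, first with centre $y$ and then with centre $z$, we get
\begin{equation}\label{eq:sum}
\sum_z\sigma_zJ_z\le C(Z_y+D_y),\qquad\int_{E_z'}\rho\xi\le CZ_*.
\end{equation}

Choose a $1$-Lipschitz function $0\le\zeta_1\le1$ equal to $1$ on $B(z,M/\Lambda)$ and to $0$ outside $B(z,2M/\Lambda)$. Choose a smooth $0\le\zeta_2\le1$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. The function $\varrho=\rho\,\zeta_1^2\,\zeta_2(\xi/M^2)^2$ equals $\rho$ on $E_z$ and vanishes outside $E_z'$. Since $\rho^\gamma\le C\rho\xi$ and $|\nabla\xi|/\xi\le C(|\nabla V|/\sqrt\xi+|v|)$,
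\[
\|\varrho^{\gamma/2}\|_{H^1}^2\le CJ_z,\qquad\int\varrho\le CM^{-2}\min\{Z_*,J_z\}.
\]
On $E_z$ we also have $\rho^{\gamma-1}\le CM^2$. By \eqref{eq:GN} and \eqref{eq:exp},
\[
\int_{E_z}\omega\rho^{2\gamma-1}\le C\sigma_zM^{\ell-2a}Z_*^{2b/d}J_z\le C(M^{-m}Z_*)^{2b/d}\sigma_zJ_z.
\]
Summing over $z$ by means of \eqref{eq:sum}, and then over $j$, gives the result.
\end{proof}

These estimates close on time intervals of length $1/\Lambda$. We enlarge $R$ at each step, which keeps the length of the step fixed even when the second condition in \eqref{eq:range} is an equality.

\begin{lemma}\label{lem:B}
There is $\Lambda$, depending on $A$, such that for every $T$ and all $R$ larger than a constant depending on $T$ and $A$ but not on $n$,
\begin{equation}\label{eq:final}
Z_y(t)+c_0\int_0^tD_y\le3C_0A(R/\Lambda)^m\qquad\text{for all }y\text{ and all }t\le T.
\end{equation}
\end{lemma}

\begin{proof}
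By Lemmas \ref{lem:diff} and \ref{lem:P}, there are $\eta_1,C_1>0$ such that $Z_*\le\eta_1R^m$ implies
\[
Z_y'+\frac{c_0}2D_y\le C_1\Lambda Z_y,\qquad P_y\le Z_y+D_y.
\]
Let $\eta_0=\frac12e^{-C_1}\eta_1$. As $Z_*$ is continuous in time, a continuity argument shows that
\begin{equation}\label{eq:step}
Z_*(t_0)\le\eta_0R^m\quad\Longrightarrow\quad\sup_IZ_*+\sup_y\int_I(D_y+P_y)\le CR^m,
\end{equation}
where $I=[t_0,t_0+1/\Lambda]$. We fix $\Lambda$ so large that $3C_0A\Lambda^{-m}\le\eta_0$. We put $t_j=j/\Lambda$ and indicate the parameter $R$ by a superscript.

We claim that for every $j$ there are $R_j$ and $M_j$, independent of $n$, with
\begin{equation}\label{eq:ind}
\sup_{[0,t_j]}Z^{R_j}_*+\sup_y\int_0^{t_j}P_y^{R_j}\le M_j.
\end{equation}
For $j=0$ this is Lemma \ref{lem:init}. Assume \eqref{eq:ind}, and let $0<\alpha<\frac12$ and $R\ge\max\{R_j,1/\alpha\}$. The set $\{\sqrt\xi\le\alpha R\}$ does not contribute to $P^R_y$, and on it the minimum in \eqref{eq:diff} is at most $\alpha$. On its complement $(N^R)^2\le2\alpha^{-2}\xi\le2\alpha^{-2}(N^{R_j})^2$, so that $\omega^R\le C_\alpha\omega^{R_j}$. Thus \eqref{eq:diff} and \eqref{eq:z} give
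\begin{gather*}
(Z_y^R)'+c_0D_y^R\le C\alpha\Lambda Z_y^R+C_\alpha\big(\Lambda Z_y^{R_j}+P_y^{R_j}\big),\\
P^R_y\le C_\alpha P_y^{R_j}.
\end{gather*}
Choose $\alpha$ with $e^{C\alpha j}\le2$. For $t\le t_j$, Gronwall's lemma and Lemma \ref{lem:init} yield
\[
Z^R_y(t)+c_0\int_0^tD_y^R\le2C_0A(R/\Lambda)^m+2C_\alpha(j+1)M_j.
\]
The last term does not depend on $R$. Hence there is $R_{j+1}$ such that \eqref{eq:final} holds on $[0,t_j]$ for all $R\ge R_{j+1}$. In particular $Z_*^{R_{j+1}}(t_j)\le\eta_0R_{j+1}^m$, and \eqref{eq:step} gives \eqref{eq:ind} for $j+1$. Since $t_j\to\infty$, the lemma follows.
\end{proof}

\subsection{Convergence}
The convective term is handled by the velocity truncation of Lacroix-Violet and Vasseur \cite{LV}.

\begin{lemma}\label{lem:conv}
Let $U_n$ be solutions as in Theorem \ref{thm:per}, with $\eps_n\to0$ and with forcing vanishing on $B_{n-1}$. Assume \eqref{eq:local}, and that $(\rho^0_n,\rho^0_nu^0_n)\to(\rho^0,\rho^0u^0)$ in $L^1_{loc}$ for a datum $U^0$. Then there is a global weak solution $U$ with this datum such that, along a subsequence,
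\begin{enumerate}[(i)]
\item $\rho_n\to\rho$ and $\nabla\sqrt{\rho_n}\to\nabla\sqrt\rho$ a.e., and $u_n\to u$ a.e.\ on $\{\rho>0\}$;
\item $\sqrt{\rho_n}\nabla u_n\rightharpoonup\mathbf T$ and $\nabla\rho_n^{\gamma/2}\rightharpoonup\nabla\rho^{\gamma/2}$ in $L^2_{loc}([0,\infty)\times\R^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All bounds and convergences refer to sets $(0,T)\times B_K$, and subsequences are chosen diagonally. For a cut-off $\zeta$, the identity $\int\zeta^4\rho|v|^4=-\int\rho\dive(\zeta^4|v|^2v)$ implies
\[
\int\zeta^4\rho|v|^4\le C\int\zeta^4\rho|\nabla v|^2+C\int\rho|\nabla\zeta|^4.
\]
Thus $\nabla\rho_n^{1/4}$ is bounded in $L^4$ and $\sqrt{\rho_n}$ in $L^2_tH^2_x$. Both $\nabla\rho_n$ and $\partial_t\rho_n=-\rho_n(\dive u_n+u_n\cdot v_n)$ are bounded in $L^1$. So $\rho_n\to\rho$ in $L^1$ and, by interpolation, $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2_tH^1_x$. The functions $\rho_n^{\gamma/2}$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/d}$, and hence converge in $L^2$. The tensors
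\[
\mathbf T_n=\sqrt{\rho_n}\nabla u_n,\qquad\mathbf S_n=\sqrt{\rho_n}(2\nu\D u_n+\kappa^2\nabla v_n)
\]
have weak limits $\mathbf T$ and $\mathbf S$ in $L^2$.

Let $\varphi$ be a scalar test function, and let $\Theta:\R^d\to\R$ be smooth with bounded first and second derivatives. For large $n$, formula \eqref{eq:chain} with $\Psi=\varphi\,\Theta(u)$ gives
\begin{equation}\label{eq:ren}
\begin{aligned}
&\int\rho_n^0\Theta(u_n^0)\varphi(0)+\iint\rho_n\Theta(u_n)(\partial_t\varphi+u_n\cdot\nabla\varphi)\\
&\quad-\iint\nabla\Theta(u_n)\cdot\Big(\sqrt{\rho_n}\,\mathbf S_n\nabla\varphi+\frac2\gamma\varphi\,\rho_n^{\gamma/2}\nabla\rho_n^{\gamma/2}\Big)\\
&=\iint\varphi\Big(\mathbf S_n:\nabla^2\Theta(u_n)\mathbf T_n+\eps_n|w_n|^{q-2}w_n\cdot\nabla\Theta(u_n)\Big).
\end{aligned}
\end{equation}
The right-hand side is at most $C\|\varphi\|_\infty(\|\nabla^2\Theta\|_\infty+\eps_n^{1/q}\|\nabla\Theta\|_\infty)$ in absolute value.

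Taking $\Theta$ linear shows that $\partial_t(\rho_nu_n)$ is bounded in $L^1_tH^{-l}_x$ for large $l$. Moreover
\begin{equation}\label{eq:compat}
\nabla(\rho_nu_n)=\sqrt{\rho_n}\,\mathbf T_n+2\sqrt{\rho_n}u_n\otimes\nabla\sqrt{\rho_n}
\end{equation}
is bounded in $L^1$. By the Aubin--Lions--Simon lemma, $\rho_nu_n$ converges in $L^1$. The limit vanishes on $\{\rho=0\}$ because $\sqrt{\rho_n}u_n$ is bounded in $L^2$. We write it as $\rho u$ and obtain (i). The mass equation passes to the limit, and Fatou's lemma gives the local energy bound. The weak limit of $\sqrt{\rho_n}u_n$ equals $\sqrt\rho u$ on $\{\rho>0\}$, while $\nabla\sqrt\rho=0$ a.e.\ on $\{\rho=0\}$. Hence \eqref{eq:compat} passes to the limit too. Since
\[
\sqrt{\rho_n}\,\mathbf S_n=2\nu\sqrt{\rho_n}\,\mathbf T_n^{sym}+\kappa^2(\nabla^2\rho_n-4\nabla\sqrt{\rho_n}\otimes\nabla\sqrt{\rho_n}),
\]
we also get $\sqrt\rho\,\mathbf S=\Sigma$.

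Now take $\Theta(u)=\delta^{-1}\sin(\delta u_i)$ in \eqref{eq:ren}. Both $\Theta$ and $\nabla\Theta$ are bounded. So, by dominated convergence, $\rho_n^0\Theta(u^0_n)$, $\rho_n\Theta(u_n)$ and $\rho_nu_n\Theta(u_n)$ converge in $L^1$, while $\sqrt{\rho_n}\nabla\Theta(u_n)$ and $\rho_n^{\gamma/2}\nabla\Theta(u_n)$ converge in $L^2$. Consequently the left-hand side of \eqref{eq:ren}, evaluated at the limit, is $O(\delta)$. As $\delta\to0$ we have $\Theta(u)\to u_i$ with $|\Theta(u)|\le|u|$, and $\nabla\Theta(u)$ tends boundedly to the $i$-th unit vector. This gives the $i$-th component of the momentum equation.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:A}, the sequence $U_n$ satisfies \eqref{eq:local}. Note that this sequence depends neither on $T$ nor on $\eta$. Lemma \ref{lem:conv} provides a global weak solution. Since $\bar U_n=\bar U$ on $B_n$, the bound \eqref{eq:conclA} follows from \eqref{eq:tail}, Lemma \ref{lem:conv}(i) and Fatou's lemma.
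\end{proof}

If $\bar U=(1,0)$ and $e(U^0)\in L^1$, the right-hand side of \eqref{eq:entropy} vanishes. The energy and the total dissipation are then bounded by $C\int e(U^0)$ for all times, so we also recover the energy and entropy inequalities of \cite{AHS}.

\begin{proof}[Proof of Theorem \ref{thm:B} and Corollary \ref{cor}]
On $B(y,R/\Lambda)$ we have $\omega\ge\phi\ge2^{-k/2}$. By \eqref{eq:z} and Lemma \ref{lem:B}, the energy of $U_n$ in this ball and its dissipation there up to time $T$ are at most $CA(R/\Lambda)^m$, once $R$ is large. This gives \eqref{eq:local}. Lemma \ref{lem:conv} provides a global weak solution, and \eqref{eq:conclB} follows by lower semicontinuity after renaming $R/\Lambda$ as $R$. The corollary is the case $m=d$, $S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix a non-zero smooth function $0\le\zeta\le1$ supported in $\{2<|x|<3\}$, and let
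\[
\rho^0=L^{-r}\zeta(x/L)^r,\qquad u^0=-x\ \text{ on }\{\rho^0>0\},\qquad M=\int\rho^0=cL^{d-r}.
\]
Then $e_r(U^0)\le C$ uniformly in $L\ge1$. To obtain an admissible solution, extend this datum periodically to $\Tn$ for large $n$. Regularize it as in \eqref{eq:reg}, changing the mass and $\mathcal B$ by at most $1/n$, and solve \eqref{eq:V} without forcing. The mass is conserved, so \eqref{eq:entropy} holds with $\mathcal B$, computed on $\Tn$, in place of $\int\ee$. Lemma \ref{lem:conv} and Fatou's lemma then apply.

Let $U$ be any admissible solution. Testing the mass equation with cut-off versions of $|x|^2$ shows that $I=\frac12\int\rho|x|^2$ is finite and that $I'=J:=\int\rho u\cdot x$. Next we test the momentum equation with cut-off versions of $x$. The parts of $\Sigma$ which are derivatives of $\rho u$ and $\rho$ disappear in the limit, because $\rho,\rho u\in L^\infty_tL^1_x$. We obtain
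\begin{align*}
J'&=\int\rho|u|^2+2\nu\rho u\cdot v+\kappa^2\rho|v|^2+d\,p\\
&=\int\rho|w|^2+\beta\rho|v|^2+d\,p\le2\mathcal B(U^0),
\end{align*}
where we used $\beta\le s^2$ and $d\le2/(\gamma-1)$. With $\tau=1-t$, it follows that $I+\tau J+\tau^2\mathcal B(U^0)$ is non-increasing on $[0,1]$. Since $u^0=-x$, its initial value is
\[
\nu dM+\int\frac{\nu^2+s^2}2\rho^0|\nabla\log\rho^0|^2+\frac{p(\rho^0)}{\gamma-1}\le CM.
\]
As $\int x\cdot\nabla\rho\le0$, we deduce $\int\rho|x+\tau w|^2+s^2\tau^2\rho|v|^2\le CM$, and therefore
\begin{equation}\label{eq:focus}
\int\rho|x+\tau u|^2\le CM\qquad\text{for a.e. }t\in(0,1).
\end{equation}

Let $0\le\varphi\le1$ be smooth, equal to $1$ on $\{2\le|x|\le3\}$ and supported in $\{1\le|x|\le4\}$. By the mass equation and \eqref{eq:focus},
\[
\Big|\frac d{dt}\int\rho\,\varphi\Big(\frac x{L\tau}\Big)\Big|\le\frac C{L\tau^2}\int\rho|x+\tau u|\le\frac{CM}{L\tau^2}.
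\]
Fix a large constant $K_0$ and let $L>2K_0$. For $K_0\le L\tau\le2K_0$, the annulus $\{K_0\le|x|\le8K_0\}$ contains a mass of at least $M(1-C/K_0)\ge M/2$. For a.e.\ such time, \eqref{eq:focus} gives
\[
\tau\Big(\int_{B_{8K_0}}\rho|u|^2\Big)^{1/2}\ge K_0\sqrt{M/2}-C\sqrt M\ge\frac{K_0}2\sqrt M.
\]
Hence $\int_{B_{8K_0}}\rho|u|^2\ge ML^2/16=cL^{d+2-r}$ on a set of times of positive measure.
\end{proof}

\end{document}
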